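# An elementary proof of the cyclicity bounds for sliding cycles through a regularized two-fold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Huzak, Perez and Yao bounded the number of limit cycles born from a sliding cycle through a regularized visible–invisible two-fold, allowing the sliding vector field to vanish on the cycle. Their proof uses two blow-ups, normal forms, and the theory of canard cycles with singular slow dynamics. We prove all their bounds using only Gronwall's inequality, Rolle's theorem and basic facts about planar flows. The derivative of the divergence integral is singular at zeros of the sliding field, but its reciprocal is not. One damped Riccati equation controls this reciprocal, whatever the position and multiplicity of the zeros. The proof also covers corner zeros of equal multiplicity or equal eigenvalue ratio, which were left open, provided one explicit function is not flat.

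## 1. Introduction

### 1.1 Setting

Let $Z^\pm_{\lambda,c}=(X^\pm_{\lambda,c},Y^\pm_{\lambda,c})$ be smooth families of planar vector fields. Following [6], we study

$$Z_\mu=\phi(y/\epsilon^2)\,Z^+_{\epsilon\tilde\lambda,c}+\bigl(1-\phi(y/\epsilon^2)\bigr)Z^-_{\epsilon\tilde\lambda,c}$$

for $\mu=(\epsilon,\tilde\lambda,c)$ near $\mu_0=(0,0,c_0)$, with $\epsilon>0$. Fix $\eta_-<0<\eta_+$ and assume the following.

**(H1)** For $c$ near $c_0$ we have $Y^\pm_{0,c}(0,0)=0$, and the smooth functions $\pm Y^\pm_{0,c}(x,0)/x$ are positive on $[\eta_-,\eta_+]$.

**(H2)** The sliding vector field
$$X^{sl}(x)=\frac{X^-_{0,c_0}Y^+_{0,c_0}-X^+_{0,c_0}Y^-_{0,c_0}}{Y^+_{0,c_0}-Y^-_{0,c_0}}(x,0),$$
which extends smoothly to $x=0$, is positive on $[\eta_-,\eta_+]$ except at finitely many zeros. Moreover, $X^{sl}(0)>0$.

**(H3)** An orbit of $Z^-_{0,c_0}$ runs through $\{y<0\}$ from $(\eta_+,0)$ to $(\eta_-,0)$.

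**(H4)** The function $\phi$ is smooth, $\phi'>0$, $\phi(-\infty)=0$ and $\phi(+\infty)=1$. The functions $t\mapsto\phi(\pm1/t)$, $t>0$, extend smoothly to $t=0$.

These hypotheses follow from (A1)–(A4) of [6]. We do not need the assumptions made there on the visibility of the folds.

The *sliding cycle* $\Gamma$ is the union of $[\eta_-,\eta_+]\times\{0\}$ and the arc in (H3). Its *corners* are $\eta_\pm$. We write $\operatorname{Cycl}\Gamma\le M$ if there is $d>0$ such that, for all $\mu$ near $\mu_0$, the field $Z_\mu$ has at most $M$ limit cycles within Hausdorff distance $d$ of $\Gamma$.

Define
$$v_c(x)=\phi^{-1}\!\left(\frac{-Y^-_{0,c}}{Y^+_{0,c}-Y^-_{0,c}}(x,0)\right),\qquad
k(x)=(Y^+_{0,c_0}-Y^-_{0,c_0})(x,0)\,\phi'(v_{c_0}(x)).$$
By (H1), $v_c(x)$ is smooth and $k(x)/x>0$. For $x\ne0$ put $R=X^{sl}/k$.

For $s$ near $\eta_+$, let $\pi_+(s)=s$, and let $(\pi_-(s),0)$ be the point where the $Z^-_{0,c_0}$-orbit from $(s,0)$ returns to $y=0$. Thus $\pi_-(\eta_+)=\eta_-$ and $\pi_-'<0$. Put
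$$R_\pm(s)=\frac{R(\pi_\pm(s))}{\pi_\pm'(s)},\qquad
A_\pm(s)=\int_0^{\pi_\pm(s)}\frac{dx}{R(x)}.$$
The functions $R_\pm$ are smooth near $\eta_+$. For $s\le\eta_+$ we have $A_\pm(s)\in(0,\infty]$. The value is $\infty$ exactly when $X^{sl}$ has a zero in the closed interval of integration.

The *slow divergence integral* of [6, 7] is $I=A_+-A_-$. Its derivative
$$I'=\frac1{R_+}-\frac1{R_-}=\frac{R_--R_+}{R_-R_+}\tag{1}$$
makes sense near $\eta_+$ whenever neither corner is a zero of $X^{sl}$. If $X^{sl}(\eta_\pm)=0$, we put
$$\rho_\pm=-R'(\eta_\pm)=-R_\pm'(\eta_+)\ge0.$$
At a simple zero this is the eigenvalue ratio used in [6], as we check in Section 2.

### 1.2 Known results

The best known general bounds are Theorems 2.1–2.5 of Huang, Huzak, Perez and Yao [6], in the numbering of the arXiv version. Theorem 2.1 comes from work of Huzak and Kristiansen [7]. In the table, "order" means order of vanishing at $\eta_+$. The last column shows how each bound follows from Theorem 1 below.

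| In [6] | Zeros of $X^{sl}$ in $[\eta_-,\eta_+]$, and further conditions | Bound | From Theorem 1 |
|---|---|---|---|
| 2.1(1) | None; $I(\eta_+)\neq0$ | $1$ | (i) |
| 2.1(2) | None; $I$ has order $m\ge1$ | $m+1$ | (ii), $n=m-1$ |
| 2.2 | Interior only; $I'$ has order $m\ge 0$ | $m+2$ | (ii), $n=m$ |
| 2.3(1),(2) | One corner; no zeros on the other side of $0$ | $1$ | (i) |
| 2.3(3) | Exactly one corner; any interior zeros | $2$ | (ii), $n=0$ |
| 2.4 | Both corners, of multiplicities $m_-\ne m_+$; any interior zeros | $2+\min m_\pm$ | (ii), $n=\min m_\pm$ |
| 2.5(1) | Both corners, simple, $\rho_-\ne\rho_+$; no interior zeros | $2$ | (iii) |
| 2.5(2) | Both corners, simple, $\rho_-\ne\rho_+$; some interior zeros | $3$ | (ii), $n=1$ |

When the bound is $1$, the limit cycle, if it exists, is hyperbolic. It is attracting if $I(\eta_+)<0$ or if the corner zero is $\eta_-$, and repelling otherwise. The cases $m_-=m_+$ and $\rho_-=\rho_+$ are left to future work in [6].

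The proof in [6] uses two cylindrical blow-ups, invariant manifold theory, and a lemma from [7] on passage near a line of resonant saddles. It then takes the main estimates from De Maesschalck and Dumortier [2]:

- a smoothness theorem for transitions to the turning point;
- separate expansions of the divergence integral for regular, hyperbolic and degenerate corners, the last two in $C^k$ normal forms;
- a zero-counting lemma.

The recent paper [8] treats visible–visible two-folds and piecewise linear systems, again by blow-up.

### 1.3 What is new

**Theorem 1.** *Assume (H1)–(H4).*

*(i) If $A_-(\eta_+)\ne A_+(\eta_+)$ in $(0,\infty]$, then $\operatorname{Cycl}\Gamma\le1$. The limit cycle, if it exists, is hyperbolic. It is attracting if $A_-(\eta_+)>A_+(\eta_+)$ and repelling otherwise.*

*(ii) If $R_--R_+$ has finite order $n\ge0$ at $\eta_+$, then $\operatorname{Cycl}\Gamma\le n+2$.*

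*(iii) Suppose both corners are zeros of $X^{sl}$. If $\rho_-<\rho_+$ and $X^{sl}$ has no zero in $(0,\eta_+)$, then $\operatorname{Cycl}\Gamma\le2$. The same holds if $\rho_+<\rho_-$ and $X^{sl}$ has no zero in $(\eta_-,0)$.*

This contains every row of the table, including the stability statements. The first three rows follow from $I=A_+-A_-$ and (1). In the fourth, exactly one of $A_\pm(\eta_+)$ is infinite. For the remaining rows, the order of $R_\pm$ is the multiplicity of $\eta_\pm$ as a zero of $X^{sl}$, and $(R_--R_+)'(\eta_+)=\rho_+-\rho_-$ when both corners are zeros.

The main contribution is the proof. It uses no invariant manifolds, normal forms, blow-up charts or results from singular perturbation theory. We work in one rescaled coordinate system, and one estimate treats regular, hyperbolic and degenerate corners alike.

The theorem also goes beyond [6] in three ways.

- Part (ii) allows $m_-=m_+$ and $\rho_-=\rho_+$, unless $R_--R_+$ is flat at $\eta_+$. For analytic data the cyclicity is therefore finite unless $R_-\equiv R_+$.
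- Part (i) gives the bound $1$ when $X^{sl}$ has zeros on exactly one side of the two-fold, even if they are all interior.
- Part (iii) allows interior zeros, and a multiple corner zero, on the side with the smaller $\rho$.

**Credit.** Counting cycles with a difference map, the divergence integral and Rolle's theorem is the standard scheme of canard theory [2, 3, 4], also followed in [6, 7]. Denominators are cleared at singular corners in [2, 6], after passing to normal form. Our Riccati equation is an infinitesimal form of the graph transform behind Fenichel's stable fibres [5]. Direct estimates on variational equations at a turning point appear in [1]. No result of these papers is used below.

## 2. Coordinates and the key proposition

Fix an integer $N\ge1$, with $N\ge n$ in case (ii). Fix $\delta>0$ such that $3\delta<|\eta_\pm|$, $X^{sl}>0$ on $[-\delta,\delta]$, and (H1) holds on $[\eta_--\delta,\eta_++\delta]$.

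Let $J$ be a small compact interval around $\eta_+$ on which $|\pi_\pm-\eta_\pm|<\delta$. Let $S\subset\{y<0\}$ be a short segment transverse to the arc of $\Gamma$. We parametrize $S$ by $s\in J$, so that the $Z^-_{0,c_0}$-orbit through $s$ runs from $(\pi_+(s),0)$ to $(\pi_-(s),0)$.

**Conventions.** We use an auxiliary small number $\kappa>0$. *The parameter $\mu$ is always taken sufficiently close to $\mu_0$, depending on $\kappa$.* The positive constants $a$ and $C$, and the constants in $O(\cdot)$, are independent of both $\kappa$ and $\mu$. A term $o(1)$ tends uniformly to $0$ as $\mu\to\mu_0$ with $\kappa$ fixed, so it may be absorbed in $O(\kappa)$.

For $x\in[\eta_--\delta,\eta_++\delta]$, define $w$ by
$$y=\epsilon^2\bigl(v_c(x)+w\bigr).$$
In the coordinates $(x,w)$ the field $\epsilon^2Z_\mu$ becomes
$$V=\epsilon^2F\,\partial_x+G\,\partial_w,$$
where $F$ and $G+\epsilon^2v_c'F$ are the two components of $Z_\mu$. The functions $F$ and $G$ are smooth in $(x,w,\mu)$ up to $\epsilon=0$. For $|w|\le1$, both $\epsilon\tilde\lambda$ and $y$ are $o(\epsilon)$. Hence
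$$G=(Y^+_{0,c}-Y^-_{0,c})(x,0)\,\bigl[\phi(v_c(x)+w)-\phi(v_c(x))\bigr]+o(\epsilon),\tag{2}$$
and this may be differentiated in $x$ and $w$. The main term has the sign of $xw$. Also,
$$F=X^{sl},\qquad G=0,\qquad G_w=\operatorname{div}V=k\qquad\text{at }w=0,\ \mu=\mu_0.\tag{3}$$

In particular, at the saddle born from a simple corner zero, $DV$ has trace $k+o(1)$ and determinant $\epsilon^2\bigl(k\,(X^{sl})'+o(1)\bigr)$, evaluated at $\eta_\pm$. The ratio of its eigenvalues is thus $-\epsilon^2(\rho_\pm+o(1))$, which identifies our $\rho_\pm$ with those of [6].

By (3), the segment $S_0=\{x=0,\ |w|\le2\kappa\}$ is transverse to $V$. We use $w$ as its coordinate.

**Proposition 2.** *The forward and backward flows from $S$ define smooth transition maps $P_-:D_-\to S_0$ and $P_+:D_+\to S_0$, respectively. Each $D_\pm\subset J$ is empty or is an interval containing the left endpoint of $J$. With*
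$$L_\pm=-\epsilon^2\log|P_\pm'|,$$
*the following hold.*

*(a) If a periodic orbit sufficiently close to $\Gamma$ passes through $s\in J$, then $s\in D_-\cap D_+$.*

*(b) We have $L_\pm'>0$, and $r_\pm:=1/L_\pm'$ satisfies $r_\pm=R_\pm+O(\kappa)$ in $C^N(D_\pm)$.*

*(c) Let $s_0\in J$ with $s_0\le\eta_+$. Then $L_\pm(s)\to A_\pm(s_0)\in(0,\infty]$ as $\kappa\to0$ and $s\to s_0$ with $s\in D_\pm$, uniformly in the admitted $\mu$.*

We first deduce the theorem.

## 3. Proof of Theorem 1

Let $J'\subset J$ be a small interval around $\eta_+$. On the interval $D=J'\cap D_-\cap D_+$ put $\Lambda=L_+-L_-$. By (b),
$$\Lambda'=\frac{r_--r_+}{r_-r_+},\qquad r_\pm>0.\tag{4}$$

For $\mu$ near $\mu_0$, every periodic orbit close enough to $\Gamma$ crosses $S$ at some $s\in J'$, and then $s\in D$ by (a). A periodic orbit of a planar field meets a transverse segment at most once, so $P_-(s)=P_+(s)$. The return map near $s$ is $P_+^{-1}\circ P_-$, and its multiplier is $e^{\Lambda(s)/\epsilon^2}$.

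Every zero of $P_-'-P_+'$ is a zero of $\Lambda$. By Rolle's theorem, *the number of periodic orbits close to $\Gamma$ is at most one more than the number of zeros of $\Lambda$ in $D$.*

**(i)** If $J'$ and $\kappa$ are small, (c) shows that $\Lambda$ has the sign of $A_+(\eta_+)-A_-(\eta_+)$ throughout $D$. This gives the bound and the stability statement.

**(ii)** If $J'$ and $\kappa$ are small, (b) shows that the $n$-th derivative of $r_--r_+$ has no zero in $D$. By (4) and Rolle's theorem, $\Lambda'$ has at most $n$ zeros, so $\Lambda$ has at most $n+1$.

**(iii)** The two cases are symmetric, so assume the first. Choose $\alpha,\beta$ with $\rho_-<\alpha<\beta<\rho_+$. Then choose $s_1<\eta_+<s_2$ in $J$ such that $R_\pm(s_1)>0$ and
$$R_-'>-\alpha,\qquad R_+'<-\beta\qquad\text{on }[s_1,s_2].$$
For small $\kappa$, the same inequalities hold for $r_\pm$ wherever these are defined. Take $J'\subset[s_1,s_2]$. If $s\in D$, then $[s_1,s]\subset D_-\cap D_+$. Integrating $(\log r_\pm)'=r_\pm'L_\pm'$ over $[s_1,s]$ gives
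$$\log\frac{r_-(s)}{r_+(s)}\ \ge\ \log\frac{r_-(s_1)}{r_+(s_1)}+\beta\bigl(L_+(s)-L_+(s_1)\bigr)-\alpha\bigl(L_-(s)-L_-(s_1)\bigr).$$
The first term on the right is bounded, by (b). By (c), $L_-(s_1)$ is positive, and $L_+(s_1)$ is bounded because $A_+(s_1)<\infty$. So at a zero $s$ of $\Lambda$,
$$\log\frac{r_-(s)}{r_+(s)}\ge(\beta-\alpha)L_+(s)-C.$$
Since $A_+(\eta_+)=\infty$, (c) makes the right side positive once $J'$ and $\kappa$ are small. By (4), $\Lambda'>0$ at every zero of $\Lambda$ in the interval $D$. Hence there is at most one such zero. ∎

## 4. Proof of Proposition 2

The substitution $(x,t)\mapsto(-x,-t)$ preserves the hypotheses and exchanges the two sides, with the decreasing map $-\pi_+$ in place of $\pi_-$. It therefore suffices to treat $P_-$. We follow the orbits from $S$ through the rectangle
$$B=\{\eta_--\delta\le x\le-\delta,\ |w|\le\kappa\}$$
and on to $S_0$.

### Step 1. Entering the rectangle

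*The orbit from $s\in J$ reaches the bottom edge of $B$ at a point $(\xi(s),-\kappa)$, where $\xi=\pi_-+o(1)$ in $C^{N+2}(J)$.*

Put $u=\epsilon^2w=y-\epsilon^2v_c(x)$. For small $b>0$, consider the region
$$|x-\eta_-|\le\delta,\qquad -b\le u\le-\kappa\epsilon^2.$$
There (2) holds with error $O(b)+o(1)$. Since $x<0$ and $w\le-\kappa$, the function $G$ has a positive lower bound depending only on $\kappa$. So the orbits solve $dx/du=F/G$.

By (H4), each derivative of $\phi$ is bounded on $\mathbb R$. Hence $F/G$ and its $x$-derivatives at fixed $u$ have bounds independent of $b$ and $\mu$. Gronwall's inequality, applied to the variational equations, shows that the passage from $u=-b$ to $u=-\kappa\epsilon^2$ is within $C_\kappa b$ of the identity in $C^{N+2}$. Here $C_\kappa$ is independent of $b$ and $\mu$.

Again by (H4), $Z_\mu\to Z^-_{0,c_0}$ with all derivatives on compact subsets of $\{y<0\}$. So, for fixed $b$, the passage from $S$ to $u=-b$ converges in $C^{N+2}$ to a map within $O(b)$ of $\pi_-$. Letting $\mu\to\mu_0$ and then $b\to0$ proves the claim. In particular, $\xi'<0$ and $\xi<-2\delta$.

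### Step 2. From the right edge to the two-fold

When $|w|=\kappa$ and $x\le-\epsilon$, the main term in (2) has size at least $\epsilon\kappa/C$, so it dominates the error. Thus $wG<0$ there. In particular, orbits can leave $B$ only through its vertical edges.

On $[-\delta,0]\times[-2\kappa,2\kappa]$ we have $F\ge1/C$, so the orbits solve
$$\epsilon^2\frac{dw}{dx}=h(x,w),\qquad h=G/F.$$
A solution with $w(-\delta)=w_0\in[-\kappa,\kappa]$ stays in $|w|\le\kappa$ until $x=-\epsilon$. On $[-\epsilon,0]$ the main term in (2) can only decrease $|w|$, and the error changes $w$ by $\epsilon\cdot\epsilon^{-2}\cdot o(\epsilon)=o(1)$. So the solution reaches $S_0$.

Write $\partial=\partial/\partial w_0$ and
$$E(x)=\partial w(x)=\exp\Bigl(\epsilon^{-2}\int_{-\delta}^x h_w\Bigr),$$
where the integral is taken along the solution. By (2) and (3), $h=x\,h_0(x,w,c)+o(\epsilon)$ with $h_0$ smooth and $\partial_wh_0(x,0,c_0)=k/(xX^{sl})>0$. Hence $h_w\le ax+\epsilon$ for some $a>0$. Integrating gives $E(x)\le\exp\bigl(-a\delta(x+\delta)/(4\epsilon^2)\bigr)$, and so
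$$E\le1,\qquad \epsilon^{-2}\int_{-\delta}^0E\,dx\le C.\tag{5}$$

It follows that, uniformly in $x\in[-\delta,0]$,
$$\partial^j\log E=O(1)\qquad\text{for each }j\ge1.\tag{6}$$
Indeed, if (6) holds for all orders less than $j$, then $\partial^iE=O(E)$ for $0\le i<j$. Since $\partial w=E\le1$, the integrand in
$$\partial^j\log E=\epsilon^{-2}\int_{-\delta}^x\partial^{j-1}(h_{ww}E)$$
is $O(E)$. Now (5) completes the induction.

### Step 3. The divergence integral as time

Let $U$ be the set of points of $B$ whose forward orbit reaches the right edge without touching the left edge. It is relatively open in $B$.

Along these orbits, up to $S_0$, let $P(x,w)$ be the coordinate of the point of arrival on $S_0$. The forms $dP$ and $F\,dw-\epsilon^{-2}G\,dx$ are nonzero and both annihilate $V$. They are therefore proportional, with factor $1/F>0$ on $S_0$. So there is a smooth function $T$ with
$$dP=e^{-T}\bigl(F\,dw-\epsilon^{-2}G\,dx\bigr).\tag{7}$$
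The identity $d(dP)=0$ says that $VT=\operatorname{div}V$. On $S_0$ we have $T=\log F$. On the right edge of $B$ we have $T=\log F-\log E(0)$, so (5) and (6) give
$$T\ge-C,\qquad \partial_w^jT=O(1)\quad(j\ge1)\qquad\text{on the right edge.}\tag{8}$$

On $B$ we have $\operatorname{div}V\le-1/C$, so we may define
$$W=\frac{V}{\operatorname{div}V}=\epsilon^2f\,\partial_x+g\,\partial_w.$$
Each derivative of $f$ and $g$ is $O(1)$. By (3),
$$f=R(x)+O(\kappa),\qquad g=O(\kappa),\qquad g_w=1+O(\kappa),\tag{9}$$
and these estimates may be differentiated in $x$.

The field $W$ runs along the orbits of $V$ backwards, and $WT=1$. Every point of $U$ is reached from the right edge after some $W$-time $\tau\ge0$. By (8),
$$T\ge\tau-C.\tag{10}$$

**Lemma 3.** *We have $T_x<0$ on $U$. On $U\cap\{x\le-2\delta\}$,*
$$\frac1{\epsilon^2T_x}=R(x)+O(\kappa),$$
*and this may be differentiated $N$ times in $x$.*

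*Proof.* Where $T_x\ne0$, put $Q=T_w/(\epsilon^2T_x)$. The equation $WT=1$ becomes
$$\frac1{\epsilon^2T_x}=f+gQ.$$
In view of (9), it suffices to show that $T_x<0$ and to bound $Q$ and its derivatives.

Differentiating $WT=1$ gives
$$WT_x=-\epsilon^2f_xT_x-g_xT_w,\qquad WT_w=-\epsilon^2f_wT_x-g_wT_w.$$
Hence $Q$ satisfies the Riccati equation
$$WQ=-f_w-(g_w-\epsilon^2f_x)\,Q+\epsilon^2g_xQ^2.\tag{11}$$

*Initial values.* On the right edge, $f\le-1/C$ and $\epsilon^2fT_x=1-gT_w=1+O(\kappa)$. So $T_x<0$ there. By (8), $Q=fT_w/(1-gT_w)$ is bounded there, as are its $w$-derivatives. Solving (11) for $Q_x$ and using induction on $i$, we obtain
$$\partial_x^i\partial_w^jQ=O(\epsilon^{-2i})\qquad\text{at }\tau=0.\tag{12}$$

*Bound on $Q$.* Along an orbit, (11) reads
$$\frac{dQ}{d\tau}=-(1+O(\kappa))Q+O(1)+O(\epsilon^2)Q^2.$$
For a large fixed $M$, the quantity $|Q|$ starts below $M$ and is decreasing whenever $|Q|=M$. So $|Q|\le M$ as long as $T_x<0$. The linear equation $WT_x=-\epsilon^2(f_x+g_xQ)T_x$ then shows that $T_x$ never reaches $0$. Thus $T_x<0$ and $|Q|\le M$ on all of $U$.

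*Derivatives of $Q$.* Let $q_m$ be the vector of partial derivatives of $Q$ of order $m$. We claim that
$$|q_m|\le C\bigl(1+\epsilon^{-2m}e^{-\tau/2}\bigr),\qquad 0\le m\le N.\tag{13}$$
The case $m=0$ has just been proved. Let $m\ge1$ and assume (13) for lower orders. Apply $\partial_x^i\partial_w^j$, with $i+j=m$, to (11). By (9), all first derivatives of the components of $W$ are $O(\kappa)$, except for $g_w=1+O(\kappa)$. Leibniz's rule therefore gives
$$\frac{d}{d\tau}\,\partial_x^i\partial_w^jQ=-(1+j)\,\partial_x^i\partial_w^jQ+O(\kappa)|q_m|+\text{lower terms}.$$
Each lower term is a bounded coefficient times at most two derivatives of $Q$, each of order less than $m$ and of total order at most $m$. By the induction hypothesis, the Euclidean norm of $q_m$ satisfies, for small $\kappa$ and wherever it is nonzero,
$$\frac{d}{d\tau}|q_m|\le-\tfrac34|q_m|+C\bigl(1+\epsilon^{-2m}e^{-\tau/2}\bigr).$$
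Gronwall's inequality and (12) give (13).

Finally, $dx/d\tau=O(\epsilon^2)$, so $\tau\ge\delta/(C\epsilon^2)$ when $x\le-2\delta$. There (13) gives $q_m=O(1)$ for all $m\le N$. ∎

Zeros of $X^{sl}$ play no part in this proof. They can only make $\tau$ large, which improves (13).

### Step 4. Conclusion

Define
$$D_-=\{s\in J:(\xi(s),-\kappa)\in U\},\qquad P_-(s)=P(\xi(s),-\kappa).$$

**The domain.** Since $\xi$ is decreasing, we must show that if $(x_0,-\kappa)\in U$, then every point of the bottom edge to its right lies in $U$. Suppose not, and let $(x_1,-\kappa)$ be the first such point outside $U$.

Since $T_x<0$, inequality (10) shows that $\tau$ is bounded on $[x_0,x_1)\times\{-\kappa\}$. The orbit of $(x_1,-\kappa)$ is separated in $B$ from the left edge by the orbit of $(x_0,-\kappa)$. By continuous dependence on initial conditions, it reaches the right edge within the same bound on $\tau$. Thus $(x_1,-\kappa)\in U$, a contradiction.

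**Proof of (a).** The periodic orbit enters $B$ at $(\xi(s),-\kappa)$ and must leave $B$ in order to return to $S$. The left edge lies within $O(\epsilon^2)$ of the point $(\eta_--\delta,0)\notin\Gamma$, so an orbit close to $\Gamma$ avoids it. By Step 2, the orbit leaves through the right edge. Hence $s\in D_-$.

**Proof of (b).** By (7),
$$L_-(s)=\epsilon^2T(\xi(s),-\kappa)+\epsilon^2\log\epsilon^2-\epsilon^2\log\bigl|G(\xi(s),-\kappa)\,\xi'(s)\bigr|.$$
For fixed $\kappa$, both $G(\xi,-\kappa)$ and $\xi'$ are bounded away from zero. Step 1 therefore gives
$$L_-(s)=\epsilon^2T(\xi(s),-\kappa)+o(1)\qquad\text{in }C^{N+1}(D_-).\tag{14}$$
Thus $L_-'=1/p+\omega$, where $\omega=o(1)$ in $C^N$ and
$$p=\frac1{\epsilon^2T_x(\xi,-\kappa)\,\xi'}.$$
By Lemma 3 and Step 1, $p>0$ and $p=R_-+O(\kappa)$ in $C^N$. The same two statements then hold for $r_-=p/(1+\omega p)$.

**Proof of (c).** Suppose first that $X^{sl}>0$ on $[\pi_-(s_0),0]$. For $s$ near $s_0$ and $\kappa$ small, we have $F>0$ along the orbit from $(\xi(s),-\kappa)$ to $S_0$. Integrating $VT=\operatorname{div}V$ along this orbit and using (3) gives
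$$\epsilon^2T(\xi(s),-\kappa)=\int_0^{\xi(s)}\frac{\operatorname{div}V}{F}\,dx+O(\epsilon^2)=\int_0^{\xi(s)}\frac{dx}{R}+O(\kappa).$$
By (14), $L_-(s)\to A_-(s_0)$.

Otherwise $X^{sl}$ has a zero $x_*\in[\pi_-(s_0),-\delta)$. By (9), $|dx/d\tau|\le C\epsilon^2(|x-x_*|+\kappa)$ on $B$. So (10) and (14) give
$$L_-(s)\ \ge\ \epsilon^2\tau-o(1)\ \ge\ \frac1C\int_{\xi(s)}^{-\delta}\frac{dx}{|x-x_*|+\kappa}-o(1).$$
As $s\to s_0$ and $\kappa\to0$, the right side tends to $\infty=A_-(s_0)$. This proves Proposition 2, and with it Theorem 1. ∎

## References

[1] P. De Maesschalck, Smoothness of transition maps in singular perturbation problems with one fast variable, *J. Differential Equations* 244 (2008), 1448–1466.

[2] P. De Maesschalck and F. Dumortier, Canard cycles in the presence of slow dynamics with singularities, *Proc. Roy. Soc. Edinburgh Sect. A* 138 (2008), 265–299.

[3] P. De Maesschalck, F. Dumortier and R. Roussarie, *Canard Cycles: From Birth to Transition*, Springer, Cham, 2021.

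[4] F. Dumortier and R. Roussarie, Canard cycles and center manifolds, *Mem. Amer. Math. Soc.* 121 (1996), no. 577.

[5] N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979), 53–98.

[6] J. Huang, R. Huzak, O. H. Perez and J. Yao, Cyclicity of sliding cycles with singularities of regularized piecewise smooth visible-invisible two-folds, *J. Differential Equations* 465 (2026), 114205; arXiv:2503.10409.

[7] R. Huzak and K. Uldall Kristiansen, The number of limit cycles for regularized piecewise polynomial systems is unbounded, *J. Differential Equations* 342 (2023), 34–62.

[8] R. Huzak, K. Uldall Kristiansen, O. H. Perez and A. L. M. T. da Silva, Cyclicity of sliding cycles in regularizations of piecewise linear two-folds, arXiv:2609.18561 (2026).
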